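\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\one}{\mathbf{1}}

\title[Sharp Liouville theorems]{Sharp Liouville theorems for hyperbolic inequalities on Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical exponent of the inequality $\partial_{tt}u-\Delta_\G u\gs|u|^p$, with initial velocity of nonnegative mean, on every Carnot group of step two and on every nonabelian Carnot group of rank at least five. It is always larger than the Kato exponent $\frac{Q+1}{Q-1}$ of the Pohozaev--V\'eron theorem. It equals $\frac{Q}{Q-2}$, with one exception: on the first Heisenberg group it equals $\frac95$. The main ingredients are positive solutions of the linear wave equation, and a way to absorb waves by positive sources placed on the center of the Heisenberg group.
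\end{abstract}

\maketitle

\section{Introduction}

Liouville theorems for semilinear inequalities on Carnot groups come in subelliptic, parabolic and hyperbolic versions. In the first two cases the known exponents, $\frac{Q}{Q-2}$ and $1+\frac2Q$, are optimal; see for instance \cite{BCC,Pa}. Here $Q$ is the homogeneous dimension. This paper is concerned with the optimal exponent in the third case, that is, for the problem
\begin{equation}\label{P}
\left\{\begin{aligned}
&\Box u:=\partial_{tt}u-\Delta_\G u\gs|u|^p\quad\text{in }\R^+\times\G,\\
&u|_{t=0}=u_0,\qquad \partial_tu|_{t=0}=u_1 .
\end{aligned}\right.
\end{equation}

In $\R^n$, Kato \cite{Ka} excluded global solutions for $1<p\ls\frac{n+1}{n-1}$ under a sign condition on the data. For the equation with small compactly supported data the threshold is the larger Strauss exponent; see \cite{Jo,GLS,YZ} and the references there. On Heisenberg groups the basic result is the following.

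\begin{thmA}[Pohozaev--V\'eron \cite{PV}]
Let $\G=\Hh^n$ and $Q=2n+2$. If $1<p\ls\frac{Q+1}{Q-1}$ and $\int u_1\,dx\gs0$, then \eqref{P} has no nontrivial global weak solution.
\end{thmA}

Wang and Zhang \cite{WZ} obtained this range on all Carnot groups, and an analogous range on sub-Riemannian manifolds with a generalized curvature-dimension inequality. Versions for systems and for Kirchhoff-type problems are in \cite{EK,KRTT}. The sharp exponent on $\Hh^n$ is known for the damped wave equation \cite{GP}, which behaves like the heat equation. For \eqref{P}, we know of no published result deciding whether the range of Theorem A is optimal.

\begin{definition}
Let $u_0,u_1\in L^1_{\rm loc}(\G)$. A function $u\in L^p_{\rm loc}([0,\infty)\times\G)$ is a \emph{global weak solution} of \eqref{P} if
$$\iint|u|^p\Phi+\int u_1\Phi(0,\cdot)-\int u_0\,\partial_t\Phi(0,\cdot)\ls\iint u\,\Box\Phi$$
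for all $0\ls\Phi\in C_0^\infty([0,\infty)\times\G)$.
\end{definition}

Our only hypothesis is that of Theorem A, with the integral taken in the Lebesgue sense:
\begin{equation}\label{H}
u_1^-\in L^1(\G)\qquad\text{and}\qquad \int_\G u_1\,dx\in[0,+\infty].
\end{equation}
Nothing is assumed about $u_0$, or about the sign, growth or support of $u$. The \emph{rank} of $\G$ is the dimension of its horizontal layer.

\begin{theorem}\label{main}
Let $\G$ be a Carnot group of step two, or a nonabelian Carnot group of any step and of rank at least five. Set
$$p_\G=\frac95\quad\text{if }\G=\Hh^1,\qquad p_\G=\frac{Q}{Q-2}\quad\text{otherwise}.$$
\begin{itemize}
\item[(1)] If $1<p<p_\G$, then every global weak solution of \eqref{P} satisfying \eqref{H} is zero. If the rank is at least five, this also holds for $p=p_\G$.
\item[(2)] If $p>p_\G$, then \eqref{P} has a smooth global solution with $u_1\in C_0^\infty(\G)$ and $\int u_1\,dx>0$.
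\end{itemize}
\end{theorem}

Thus the optimal exponent in Theorem A is $\frac95$ for $n=1$ and $1+\frac1n$ for $n\gs2$. On $\Hh^1$ we have $Q=4$, and the value $\frac95$ lies strictly between the natural candidates: the Kato exponent is $\frac53$, while $\frac Q{Q-2}$ and the Strauss exponent of $\R^Q$ both equal $2$. The threshold on $\Hh^1$ is unchanged if one requires compactly supported data and finite speed of propagation.

\begin{theorem}\label{cone}
Let $\G=\Hh^1$ and $p>\frac95$. Then \eqref{P} has a smooth bounded global solution with $\int u_1\,dx>0$ which is supported in $\{|x|\ls t+4\}$, where $|x|$ is the Carnot--Carath\'eodory distance from the identity.
\end{theorem}

\begin{remark}
Theorem \ref{main}(1) applies in particular to the equation $\Box u=|u|^p$, and gives blow-up for arbitrarily small data when $p<p_\G$. The existence statements concern the inequality only, so we do not determine the small data threshold of the equation. We also leave open the endpoint $p=p_\G$ in rank at most four, and the groups of rank at most four and step at least three.
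\end{remark}

Throughout the paper we put
$$p'=\frac p{p-1},\qquad \beta=Q+1-2p'.$$
The test function method \cite{MP,PV} shows that the mass of $\Box u$ in a space-time ball of radius $T$ is $O(1+T^\beta)$. Theorem A is the case $\beta\ls0$. The exponent $\frac Q{Q-2}$ corresponds to $\beta=1$, and $\frac95$ corresponds to $\beta=\frac12$ on $\Hh^1$.

To go beyond $\beta=0$ we test against positive solutions of the linear wave equation. This idea comes from the Euclidean blow-up theory \cite{YZ,ISW}. In low rank we build such a solution out of finite energy waves. On $\Hh^1$ these decay only like $t^{-1/2}$, as Bahouri, G\'erard and Xu showed \cite{BGX}, and this restricts the argument to $\beta<\frac12$.

Theorem \ref{cone} shows that the restriction is necessary. We look for a self-similar solution, as was done for the Euclidean equation in \cite{Pe}. The obstacle is that waves on $\Hh^1$ refocus repeatedly on the center (cf.\ \cite{Na}) and persist near it. They contain only odd harmonics of the phase $t^2/4s$, where $s$ is the central variable, so they can be cancelled by a source $g_0$ on the center which is antiperiodic in this phase. The source $g_0+|g_0|$ has the same odd harmonics and is nonnegative, so it is admissible in \eqref{P}. It creates new waves, and the resulting iteration converges when $\beta>\frac12$.

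Section 2 collects notation and standard facts. The test functions are constructed in Section 3 and used in Section 4 to prove nonexistence. Section 5 contains the absorption argument, and Section 6 the construction of global solutions.

\section{Preliminaries}

We write $A\lesssim B$ for $A\ls CB$, and $\langle x\rangle=1+|x|$ for $x\in\R$. Cut-off functions take values in $[0,1]$, equal $1$ near the origin, and are chosen so that their positive powers are smooth.

\subsection{Carnot groups}
Let $V_1\oplus\dots\oplus V_r$ be the stratified Lie algebra of $\G$, let $X_1,\dots,X_d$ be a basis of $V_1$, and let $\Delta_\G=\sum X_i^2$. The dilations act on $\R\times\G$ by $\delta_\lambda(t,x)=(\lambda t,\delta_\lambda x)$. We use the coordinates $(z,s)$ defined by
$$x=\exp(s)\exp\Big(\sum z_iX_i\Big),\qquad z\in\R^d,\quad s\in V_2\oplus\dots\oplus V_r .$$
On functions of $z$ alone, $X_i=\partial_{z_i}$. Differentiating along $\lambda\mapsto\exp(s)\exp(\lambda\sum z_iX_i)$ gives, on all functions,
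\begin{equation}\label{euler}
\sum z_iX_i=z\cdot\nabla_z .
\end{equation}

In step two we have $s\in\R^\fh$, $Q=d+2\fh$ and $X_i=\partial_{z_i}+\frac12\sum_l(A_lz)_i\partial_{s_l}$, with linearly independent skew-symmetric matrices $A_1,\dots,A_\fh$. On functions which are radial in $z$,
\begin{equation}\label{radial}
\Delta_\G=\Delta_z+\frac14\sum_{l,l'}(A_lz\cdot A_{l'}z)\,\partial_{s_l}\partial_{s_{l'}} .
\end{equation}
The only group of step two and rank two is $\Hh^1$, where $A_1z=(-z_2,z_1)$. There $|(0,s)|=\sqrt{4\pi|s|}$, and the closed unit ball $B$ lies in $\{|z|\ls1,\ |s|\ls1\}$.

\subsection{Radial analysis on $\Hh^1$}
The letter $m$ always denotes a positive \emph{odd} integer. Let $\ell_m(x)=e^{-x/2}L_{(m-1)/2}(x)$, where $L_k$ is the Laguerre polynomial. We recall some facts from \cite{Th}. One has $|\ell_m|\ls\ell_m(0)=1$ on $[0,\infty)$, and $e^{i\lambda s}\ell_m(|\lambda||z|^2/2)$ is an eigenfunction of $-\Delta_{\Hh^1}$ with eigenvalue $m|\lambda|$.

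Call a function or finite measure $F$ \emph{symmetric} if it is real, radial in $z$ and even in $s$. Its transform
$$\widetilde F_m(\lambda)=\int e^{i\lambda s}\ell_m(\lambda|z|^2/2)\,dF,\qquad\lambda>0,$$
is real, and the Plancherel formula reads
\begin{equation}\label{planch}
\|F\|_2^2=c\sum_m\int_0^\infty|\widetilde F_m(\lambda)|^2\lambda\,d\lambda .
\end{equation}

The generating function of the Laguerre polynomials gives
\begin{equation}\label{contour}
\ell_m(x)=\frac1{2\pi i}\oint e^{-xw/2}\Big(\frac{w+1}{w-1}\Big)^{\frac{m-1}2}\frac{dw}{w-1}.
\end{equation}
We integrate over the boundary of a half-disc $\{\operatorname{Re}w>0,\ |w|<R\}$ with $R\gs2$. Putting $w=-i\cot\theta$ and letting $R\to\infty$, we get for $x>0$
\begin{equation}\label{theta}
\ell_m(x)=\lim_{\varepsilon\to0}\frac1{2\pi i}\int_\varepsilon^{\pi-\varepsilon}e^{im\theta+\frac i2x\cot\theta}\frac{d\theta}{\sin\theta}.
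\end{equation}
For fixed $m$, the truncated integrals are bounded uniformly in $x$ and $\varepsilon$, because the integrals over the semicircles are.

The function $y_m(r)=\ell_m(r^2/2m)$ solves
\begin{equation}\label{ode}
y''+\frac{y'}r+\Big(1-\frac{r^2}{4m^2}\Big)y=0 .
\end{equation}
Let $J_0$ be the Bessel function and $f=y_m-J_0$. Then $\frac12(f^2+f'^2)'\ls|f'|\,r^2/4m^2$, so
\begin{equation}\label{bessel}
|y_m(r)-J_0(r)|\ls r^3/m^2 .
\end{equation}

\section{The construction of positive test functions}

\subsection{Means of plane waves}
Let $d\gs4$, and fix $h\in C_0^\infty(-1,1)$ with $0\ls h\ls h(0)=1$. For $\tau>0$ put
$$k_\tau(t,z)=\frac1\tau\int_{S^{d-1}}h\Big(\frac{t+z\cdot\vartheta}\tau\Big)\,d\vartheta,$$
where measures on spheres are normalized. This function is radial in $z$, solves $\Box k_\tau=0$, and is supported in $\{|t|\ls|z|+\tau\}$. Also $0\ls k_\tau\ls k_\tau(0,0)=1/\tau$ and $\int k_\tau\,dt=\int h$.

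\begin{lemma}\label{plane}
Let $\rho=|z|$ and $w=\tau+\big|\rho-|t|\big|$. Then $k_\tau\lesssim(\rho+\tau)^{-1}$, and the following hold.
\begin{itemize}
\item[(1)] If $d\gs5$, then $|\nabla_zk_1|\lesssim\rho^{-2}$. Moreover $k_1\gs c_\varepsilon/\rho$ when $|t|\ls(1-\varepsilon)\rho$ and $\rho\gs2/\varepsilon$.
\item[(2)] If $d=4$, then $|\nabla_zk_\tau|+|\partial_\tau k_\tau|+\tau|\partial_\tau^2k_\tau|\lesssim(\rho+\tau)^{-3/2}w^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\rho\ls\tau$, differentiate the definition. In general $k_\tau$ is the convolution in $t$ of $\tau^{-1}h(\cdot/\tau)$ with the density of $z\cdot\vartheta$, which is
$$k(t,z)=c_d\,\rho^{-1}(1-t^2/\rho^2)_+^{(d-3)/2}.$$
This gives the first assertion and (1). If $d=4$, then $|\nabla_{t,z}k|\lesssim\rho^{-3/2}\big|\rho-|t|\big|^{-1/2}$. Each term in (2) is a convolution of a first derivative of $k$ with a function of size $O(1/\tau)$ supported in $[-\tau,\tau]$. This proves (2).
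\end{proof}

\subsection{Means of Laguerre waves}
Let $d\in\{2,3\}$, and consider the group $\Hh^1\times\R^{d-2}$. Write $z=(z',z'')$ and $\zeta=(\zeta',\zeta'')$ in $\R^2\times\R^{d-2}$; for $d=2$ put $z''=\zeta''=0$. The functions
$$E_m(\zeta)=\cos(t|\zeta|)\,\cos(s|\zeta'|^2/m)\,y_m(|\zeta'||z'|)\,\cos(\zeta''z'')$$
solve the linear wave equation. They are bounded by $1$ and equal $1$ at the origin. We need a dispersive estimate which is almost uniform in $m$.

\begin{lemma}\label{disp}
Let $0<\gamma<\frac{d-1}2$, and let $b$ be smooth and supported in $[\frac12,2]$. Then
$$\Big|\int_{\R^d}E_m(\zeta)b(|\zeta|)\,d\zeta\Big|\ls C\log(2+m)\Big(1+|t|+|z|+\frac{|s|}m\Big)^{-\gamma},$$
where $C$ depends only on $\gamma$ and on bounds for finitely many derivatives of $b$.
\end{lemma}

\begin{proof}
Call the integral $v$. Fix $\gamma<\gamma_1<\frac{d-1}2$ and put $A=1+|t|+|z''|$. For $\operatorname{Re}a\gs0$ let
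$$D(a)=\int\cos(t|\zeta|)\cos(\zeta''z'')e^{-a|\zeta'|^2}b(|\zeta|)\,d\zeta .$$
We claim that $|D(a)|\lesssim(A+|a|)^{-\gamma_1}$. By the Phragm\'en--Lindel\"of principle, applied to $(A+a)^{\gamma_1}D(a)$, it suffices to consider $a=-i\sigma$ with $\sigma$ real.

For $d=2$ the claim follows from van der Corput's lemma in the variable $|\zeta|$. For $d=3$ use the variables $\xi_\pm=|\zeta|\pm\zeta''\in[0,4]$. The amplitude is smooth in these variables. The phases have the form $\sigma\xi_+\xi_-+c_+\xi_++c_-\xi_-$, with $|c_+|+|c_-|$ comparable to $|t|+|z''|$. Integrating by parts in $\xi_+$ gives the bound
$$\int_0^4\langle\sigma\xi_-+c_+\rangle^{-1}d\xi_-\lesssim(1+|\sigma|+|c_+|)^{-\gamma_1}.$$
The same holds with $c_-$ in place of $c_+$, and the claim follows.

Now insert \eqref{contour} with $R=2m$. The power of $\frac{w+1}{w-1}$ is bounded on this contour, so
$$|v|\lesssim\sum_\pm\oint\Big|D\Big(\pm\frac{is}m+\frac{|z'|^2w}{4m}\Big)\Big|\frac{|dw|}{|w-1|}.$$
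Split the contour into $O(\log(2+m))$ arcs, on each of which $|w-1|\gs1$ is comparable to the length of the arc. Since $\gamma_1<1$, integration over each arc gives
$$|v|\lesssim\log(2+m)\,(A_1+|z'|^2/m)^{-\gamma_1},\qquad A_1=A+|s|/m .$$
This proves the lemma unless $|z'|<m/2$ and $A_1<|z'|^{\gamma/\gamma_1}$. In that case we use \eqref{ode}, which shows that $Y=y_m(|\zeta'||z'|)$ satisfies
$$Y=-|z'|^{-2}\Big(1-\frac{|\zeta'|^2|z'|^2}{4m^2}\Big)^{-1}\Delta_{\zeta'}Y .$$
The expression in parentheses is at least $\frac34$ for $|\zeta|\ls2$. Using this identity $n$ times and integrating by parts gives $|v|\lesssim(A_1/|z'|)^{2n}$. For large $n$ this is at most $|z'|^{-\gamma}$.
\end{proof}

Fix $0<\alpha<\gamma<\frac{d-1}2$ and $0<\varepsilon<\frac12$. For $a>0$ let $m(a)$ be the least odd integer which is at least $1/(\varepsilon a)$. Let $dP=\frac2\pi\frac{da}{1+a^2}$ on $(0,\infty)$, and define
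\begin{equation}\label{psi}
\psi=\int_0^\infty\!\!\int_{\R^d}E_{m(a)}(\zeta)\,e^{-|\zeta|^2}|\zeta|^{\alpha-d}\,d\zeta\,dP(a).
\end{equation}
This function is continuous and $|\psi|\ls\psi(0)$. A smooth dyadic partition of unity in $|\zeta|$ gives $\psi=\sum_{j\in\mathbb Z}\int v_{a,j}\,dP(a)$, where $|\zeta|\sim2^j$ in $v_{a,j}$.

Put $R=|t|+|z|+(\varepsilon|s|)^{1/2}$. Since $\varepsilon m(a)\ls2+1/a$ and $\gamma<1$, Lemma \ref{disp} and scaling yield
\begin{equation}\label{pieces}
|v_{a,j}|\lesssim\log(1/\varepsilon)\,(2+1/a)^{1/2}\,2^{j\alpha}e^{-2^j}(1+2^jR)^{-\gamma}.
\end{equation}

\begin{proposition}\label{positive}
If $\varepsilon$ is small enough, then $\psi>0$ everywhere.
\end{proposition}

\begin{proof}
Define $\psi_\infty$ by \eqref{psi}, with $E_{m(a)}$ replaced by
$$E_\infty(\zeta)=\cos(t|\zeta|)\,e^{-\varepsilon|s||\zeta'|^2}J_0(|\zeta'||z'|)\cos(\zeta''z'').$$
Against a radial amplitude, the last two factors may be replaced by $e^{iz\cdot\zeta}$. Hence $\psi_\infty$ is a Euclidean wave, convolved in $z'$ with the heat kernel of $\R^2$ at time $\varepsilon|s|$. This wave is a positive multiple of
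$$\int_{S^{d-1}}H(t+z\cdot\vartheta)\,d\vartheta,\qquad H(x)=\int_0^\infty\cos(x\omega)e^{-\omega^2}\omega^{\alpha-1}d\omega .$$
As $0<\alpha<1$, the function $H$ is the convolution of $|x|^{-\alpha}$ with a positive Gaussian. Therefore
\begin{equation}\label{lower}
\psi_\infty\gs c(1+R)^{-\alpha},
\end{equation}
with $c>0$ independent of $\varepsilon$. By the Euclidean dispersive estimate, the $j$-th dyadic piece of $\psi_\infty$ is $O(2^{j\alpha}e^{-2^j}(1+2^jR)^{-\gamma})$.

Next, $|1/m(a)-\varepsilon a|\ls2\varepsilon^2a^2$. For $x\gs0$ we also have $\int\cos(ax)\,dP=e^{-x}$ and $\int\min(1,xa^2)\,dP\lesssim\sqrt x$. Together with \eqref{bessel}, these give
$$\Big|\int E_{m(a)}(\zeta)\,dP-E_\infty(\zeta)\Big|\lesssim\varepsilon|s|^{1/2}|\zeta|+\min\big(1,\varepsilon(|\zeta||z|)^{3/2}\big)\lesssim\sqrt\varepsilon\,|\zeta|R .$$
Use this bound for the pieces with $2^j(1+R)\ls\varepsilon^{-1/4}$, and the dispersive bounds for the others. We obtain
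$$|\psi-\psi_\infty|\lesssim\Big(\varepsilon^{(1-\alpha)/4}+\varepsilon^{(\gamma-\alpha)/4}\log(1/\varepsilon)\Big)(1+R)^{-\alpha}.$$
Comparison with \eqref{lower} finishes the proof.
\end{proof}

\section{Liouville-type theorems (Proof of Theorem \ref{main}(1))}

Let $u$ be a global weak solution satisfying \eqref{H}, and extend it evenly to $t\in\R$. Testing with $\Phi(t,x)+\Phi(-t,x)$ shows that $\Box u\gs|u|^p+2u_1\delta_{\{t=0\}}$ on $\R\times\G$. Hence
\begin{equation}\label{measures}
\Box u=\mu-\nu,\qquad \nu=2u_1^-\delta_{\{t=0\}},\qquad \mu\gs|u|^p+2u_1^+\delta_{\{t=0\}},
\end{equation}
where $\mu$ is a Radon measure and $\nu$ has finite mass $\|\nu\|$.

Let $\eta$ be a cut-off function on $\R\times\G$, and let $\eta_T=(\eta\circ\delta_{1/T})^{2p'}$. Then $|\Box\eta_T|\lesssim T^{-2}\eta_T^{1/p}$, and H\"older's inequality gives
\begin{equation}\label{basic}
\int\eta_T\,d\mu\ls\|\nu\|+CT^{\beta/p'}\Big(\iint_{|t|+|x|\gs cT}|u|^p\eta_T\Big)^{1/p}.
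\end{equation}
By Young's inequality,
\begin{equation}\label{mass}
\iint_{|t|+|x|\ls T}|u|^p\ls\mu\{|t|+|x|\ls T\}\lesssim1+T^\beta\qquad(T\gs1).
\end{equation}

By \eqref{H} and \eqref{measures}, we have $u=0$ as soon as $\|\mu\|\ls\|\nu\|$. If $\beta\ls0$, then $u\in L^p$, and this inequality follows from \eqref{basic}. So we assume $\beta>0$ from now on.

\begin{lemma}\label{reduction}
Let $\psi$ be continuous, with $0\ls\psi\ls\psi(0)=1$. Suppose that
\begin{equation}\label{goal}
\int\psi\,d\mu\ls\|\nu\|
\end{equation}
for every global weak solution satisfying \eqref{H}. Then all these solutions vanish.
\end{lemma}

\begin{proof}
Apply \eqref{goal} to the solution $\lambda^{2/(p-1)}u\circ\delta_\lambda$. This gives $\int\psi\circ\delta_{1/\lambda}\,d\mu\ls\|\nu\|$. Let $\lambda\to\infty$ and use Fatou's lemma.
\end{proof}

Below, $\chi_T(x)=\chi_1(z/T)\chi_2(\delta_{1/T}s)$, where $\chi_1,\chi_2$ are cut-off functions and $\chi_1$ is radial.

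\subsection{Rank at least five}
Let $d\gs5$ and $\beta\ls1$. We prove \eqref{goal} for $\psi=k_1$ by testing with $\Phi_T=k_1\chi_T^{2p'}$. Since $\nabla_zk_1$ is parallel to $z$, formula \eqref{euler} shows that the cross term in $\Box\Phi_T$ involves no derivative of $\chi_2$. By Lemma \ref{plane},
$$|\Box\Phi_T|\lesssim T^{-2}k_1^{1/p'}\Phi_T^{1/p}\one_{\{|x|\gs cT\}}+T^{-3}\one_{S_T},$$
where $S_T=\{|z|\gs cT,\ |x|\ls CT,\ |t|\ls|z|+1\}$. We have $\iint_{|x|\ls CT}k_1\lesssim T^Q\ls T^{2p'}$. Hence
\begin{equation}\label{five}
\int\Phi_T\,d\mu\ls\|\nu\|+C\Big(\iint_{|x|\gs cT}|u|^p\Phi_T\Big)^{1/p}+CT^{-3}\iint_{S_T}|u| .
\end{equation}
By \eqref{mass}, the last term is $O(T^{-3+\beta/p+(Q+1)/p'})=O(T^{\beta-1})$, so it is bounded. It follows that $\iint|u|^pk_1<\infty$. Thus the middle term in \eqref{five} tends to zero.

So does the last term. Indeed, for large $T$ the part of $S_T$ where $|t|>(1-\varepsilon)|z|$ has measure $O(\varepsilon T^{Q+1})$, and contributes $O(\varepsilon^{1/p'})$. On the rest of $S_T$ we have $k_1\gs c_\varepsilon/T$, so its contribution is at most
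$$C_\varepsilon T^{(\beta-1)/p'}\Big(\iint_{|x|\gs cT}|u|^pk_1\Big)^{1/p}\longrightarrow0 .$$
Letting $T\to\infty$ and then $\varepsilon\to0$ gives \eqref{goal}.

\subsection{Step two and rank four}
Let $d=4$ and $\beta<1$. Then
\begin{equation}\label{pfour}
p'=2+\fh+\tfrac12(1-\beta)>2+\fh .
\end{equation}
We let the smoothing scale depend on the vertical variable:
$$\Phi_T=k_{\tau(s)}(t,z)\chi_T(x),\qquad\tau(s)=1+|s|^2/T^3 .$$
Then $0\ls\Phi_T\ls1$ and $\Phi_T\to k_1$ pointwise. On the support of $\Phi_T$, the quantities $|t|$, $|x|$, $\tau$ and $w$ are $O(T)$.

We have $|\nabla\tau|^2\lesssim\tau T^{-3}$ and $|\nabla^2\tau|\lesssim T^{-3}$. By \eqref{radial} and Lemma \ref{plane},
$$|\Box k_{\tau(s)}|\lesssim\rho^2T^{-3}(\rho+\tau)^{-3/2}w^{-1/2}\lesssim T^{-5/2}w^{-1/2}$$
on that support. Where $\chi_T$ is not locally constant we have $\rho+\tau\gtrsim T$, so the terms containing derivatives of $\chi_T$ satisfy the same bound. Using \eqref{pfour},
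$$\|\Box\Phi_T\|_{p'}^{p'}\lesssim T^{4-5p'/2}\int_{\R^\fh}\tau(s)^{1-p'/2}ds\lesssim T^{4+3\fh/2-5p'/2}.$$
By \eqref{mass} we get $\int\Phi_T\,d\mu\ls\|\nu\|+CT^\sigma$, where
$$\sigma=\frac\beta p-\frac52+\frac{4+3\fh/2}{p'}=-(1-\beta)\Big(1-\frac1{4p'}\Big)<0 .$$
Fatou's lemma gives \eqref{goal} with $\psi=k_1$.

\subsection{Step two and rank two or three}
Here $p<p_\G$ means precisely that $\beta<\frac{d-1}2$. In particular $\beta<1$ and $p'>2$. Choose $\beta<\alpha<\gamma<\frac{d-1}2$, and fix $\varepsilon$ as in Proposition \ref{positive}. By \eqref{mass},
\begin{equation}\label{integrable}
\int\big(1+2^j(|t|+|x|)\big)^{-\gamma}d(\mu+\nu)\lesssim1+2^{-j\beta}\qquad(j\in\mathbb Z).
\end{equation}

Let $v$ be a smooth solution of $\Box v=0$ which is integrable for $\mu+\nu$. Suppose that $v$, $\partial_tv$ and the $X_iv$ are bounded in $L^2(\G)\cap L^\infty(\G)$, uniformly in $t$. Then $\|\Box(v\eta_T)\|_{p'}\lesssim T^{-1+1/p'}$, and so
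$$\Big|\int v\eta_T\,d(\mu-\nu)\Big|\lesssim T^{\beta/p-1+1/p'}=T^{(\beta-1)/p}.$$
Therefore
\begin{equation}\label{orth}
\int v\,d(\mu-\nu)=0 .
\end{equation}

We now transfer the functions of Section 3.2 to $\G$. For $\vartheta\in S^{\fh-1}$, the matrix $A_\vartheta=\sum\vartheta_lA_l$ has rank two, and its operator norm $\|A_\vartheta\|$ is bounded above and below. Write $z=(z',z'')$ according to the range and the kernel of $A_\vartheta$. In suitable orthonormal coordinates, the map
$$\pi_\vartheta(z,s)=(z',z'',\vartheta\cdot s/\|A_\vartheta\|)$$
intertwines $\Delta_\G$ with the sub-Laplacian of $\Hh^1\times\R^{d-2}$. Put $\bar v=\int_{S^{\fh-1}}v\circ\pi_\vartheta\,d\vartheta$. Since $\int|\vartheta\cdot s|^{-\gamma/2}d\vartheta\lesssim|s|^{-\gamma/2}$, estimate \eqref{pieces} gives
\begin{equation}\label{barpieces}
|\bar v_{a,j}|\lesssim(2+1/a)^{1/2}\,2^{j\alpha}e^{-2^j}\big(1+2^j(|t|+|x|)\big)^{-\gamma}.
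\end{equation}

We claim that \eqref{orth} holds for each $\bar v_{a,j}$. Let $v^n$ be obtained from $v_{a,j}$ by inserting the factor $1-\chi(n|\zeta'|^2)$, where $\chi$ is an even cut-off function on $\R$. The Fourier transform of $\bar v^n$ in $s$ is supported in an annulus. On it, the Laguerre factors are Schwartz functions of $z'$ with uniform bounds. By Plancherel's theorem in $s$ and $z''$, the function $\bar v^n$ has the $L^2$ bounds required for \eqref{orth}. The $L^\infty$ bounds follow by differentiating under the integral.

Moreover, $v_{a,j}-v^n$ is the convolution in $s$ of $v_{a,j}$ with an $L^1$-normalized dilate of a fixed Schwartz function. Since $\gamma<1$, such convolutions preserve the bound of Lemma \ref{disp} up to a constant. So $\bar v^n$ satisfies \eqref{barpieces} uniformly in $n$. As $\bar v^n\to\bar v_{a,j}$ pointwise, the claim follows from \eqref{integrable} and dominated convergence.

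Since $\alpha>\beta>0$, estimates \eqref{integrable} and \eqref{barpieces} allow us to sum in $j$ and integrate in $a$. Thus $\int\bar\psi\,d\mu=\int\bar\psi\,d\nu$. By Proposition \ref{positive} we have $0<\bar\psi\ls\bar\psi(0)$, so \eqref{goal} holds for $\bar\psi/\bar\psi(0)$. This completes the proof of Theorem \ref{main}(1). \qed

\section{Absorption of waves by positive sources on $\Hh^1$}

In this section $\G=\Hh^1$ and $\frac95<p<2$, so that $\beta=5-2p'\in(\frac12,1)$. We set $\kappa=\beta-\frac12$, and fix $q\in(1,2/p)$ so close to $1$ that
$$2/q'<\kappa .$$

\begin{proposition}\label{linear}
For every symmetric $F\in L^q$ supported in $B$, there is a symmetric $U\in L^2$ supported in $B$ such that $\|U\|_2\lesssim\|F\|_q$ and
\begin{equation}\label{selfsim}
\Box\big(t^{\beta-3}U(\delta_{1/t}x)\big)\gs t^{\beta-5}F(\delta_{1/t}x)\qquad\text{in }\mathcal D'((0,\infty)\times\Hh^1).
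\end{equation}
\end{proposition}

\subsection{Reduction to a moment problem}
For a finite symmetric measure $F$ supported in $B$, define
$$(IF)_m(\omega)=\int_0^\omega e^{-i\xi}\widetilde F_m(\xi^2/m)\,\xi^{\beta-1}d\xi .$$
For a family $Z=(Z_m(\omega))$ put
$$N(Z)^2=\sum_m m^{-2}\int_0^\infty|Z_m(\omega)|^2\omega^{-2\kappa}d\omega .$$
Consider the Duhamel integral
$$\mathbf U(t)=\int_0^t\frac{\sin((t-t')\sqrt{-\Delta_\G})}{\sqrt{-\Delta_\G}}\,(\delta_{t'})_*F\ t'^{\,\beta-1}dt',$$
which converges in a Sobolev space of negative order. It solves $\Box\mathbf U=t^{\beta-1}(\delta_t)_*F$. If $F$ is a function, this source is the right side of \eqref{selfsim}. By scaling, $\mathbf U(t)=t^{\beta+1}(\delta_t)_*U$ with $U=\mathbf U(1)$. The distribution $U$ is symmetric. It is supported in $B$, because waves travel with speed at most one for the Carnot--Carath\'eodory distance \cite{Me}. Its transform is
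$$\widetilde U_m(\omega^2/m)=\omega^{-1-\beta}\operatorname{Im}\big(e^{i\omega}(IF)_m(\omega)\big).$$
Apply \eqref{planch} to $e^{\varepsilon\Delta_\G}U$ and let $\varepsilon\to0$. This gives $\|U\|_2\lesssim N(IF)$.

Hence Proposition \ref{linear} follows if we find a finite symmetric measure $G\gs0$, supported in $B$, such that
\begin{equation}\label{target}
N\big(I(F+G)\big)\lesssim\|F\|_q .
\end{equation}

Since $\int_1^\infty\omega^{-2\kappa}d\omega=\infty$, this requires cancelling all the limits $(IF)_m(\infty)$. To measure these limits, put
$$\|c\|_*=\Big\|\sum_m m^{-\kappa}c_me^{im\varphi}\Big\|_{L^q(0,2\pi)} .$$
Let $\cE$ be the Banach space of families $Z$ for which there is a sequence $Z(\infty)$, necessarily unique, with
$$\|Z\|_\cE:=\|Z(\infty)\|_*+N\big(Z_m(\omega)-Z_m(\infty)\one_{\{\omega>m\}}\big)<\infty .$$
Multiplication of $Z_m$ by $e^{im\theta}$ is an isometry of $\cE$.

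We use three standard facts on Fourier series \cite{Zy}. If $h$ is supported in an interval of length $2\pi$ and $\hat h(m)=\int he^{-im\varphi}d\varphi$, then
\begin{equation}\label{fourier}
\sum_m m^{-1}|\hat h(m)|^2\lesssim\|h\|_q^2,\qquad\|(m^\kappa\hat h(m))\|_*\lesssim\|h\|_q .
\end{equation}
The first bound follows from the Hausdorff--Young and H\"older inequalities, and the second from the theorem of M.~Riesz. Finally, if $(a_n)_{n\in\mathbb Z}$ is supported in $[M/2,2M]$, the Carlson--Beurling and Nikolskii inequalities give
\begin{equation}\label{carlson}
\Big\|\sum a_ne^{in\varphi}\Big\|_q\lesssim M^{1/q'}\|a_n\|_{\ell^2}^{1/2}\|a_{n+1}-a_n\|_{\ell^2}^{1/2}.
\end{equation}
Since $\kappa>1/q'$, a smooth dyadic decomposition and \eqref{carlson} show that constant sequences have finite norm $\|\cdot\|_*$.

\subsection{An oscillatory integral}
For $\Lambda>0$ and $0<\omega\ls\infty$ let
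$$K^\pm(\omega,\Lambda)=\int_0^\omega e^{-i\xi\pm i\xi^2/4\Lambda}\xi^{\beta-1}d\xi .$$
Let $\Fr(x)=\int_{-\infty}^xe^{iy^2}dy$ be the Fresnel integral, so that
\begin{equation}\label{fresnel}
\Fr(x)=\Fr(\infty)\one_{\{x>0\}}+O(\langle x\rangle^{-1}).
\end{equation}
Put $c_0=\Gamma(\beta)e^{-i\pi\beta/2}$ and $c_1=2^\beta\Fr(\infty)\neq0$. Define $S^-=0$ and
$$S^+(\omega,\Lambda)=2^\beta\Lambda^\kappa e^{-i\Lambda}\Fr\big(x(\omega,\Lambda)\big),\qquad x(\omega,\Lambda)=\frac{\omega-2\Lambda}{2\sqrt\Lambda}.$$

\begin{lemma}\label{osc}
The following estimates hold.
\begin{itemize}
\item[(a)] If $\Lambda\ls1$, then $|K^\pm(\omega,\Lambda)|+\Lambda|\partial_\Lambda K^\pm(\infty,\Lambda)|\lesssim\Lambda^{\beta/2}\ls\Lambda^\kappa$.
\item[(b)] If $\Lambda\gs1$, then $|K^\pm-S^\pm-c_0|\lesssim\langle\omega\rangle^{\beta-1}+\Lambda^{\beta-1}$.
\item[(c)] If $\Lambda\gs1$, then $(K^\pm-S^\pm)(\infty,\Lambda)-c_0$ and its derivative in $\Lambda$ are $O(\Lambda^{\kappa-1})$.
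\item[(d)] If $\omega\gs4\Lambda$, then $|K^\pm(\infty,\Lambda)-K^\pm(\omega,\Lambda)|\lesssim\Lambda\omega^{\beta-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), substitute $\xi=\sqrt\Lambda\,y$. This gives $\Lambda^{\beta/2}$ times a bounded integral. When $\omega=\infty$, a rotation of the contour shows that this integral is an entire function of $\sqrt\Lambda$. For (d), integrate by parts once; the derivative of the phase has modulus at least $\xi/4\Lambda$.

For (b) and (c), split the integral by means of $\chi(\xi/\Lambda)$, where $\chi$ is a cut-off function supported in $[-1,1]$. In the first part the derivative of the phase has modulus between $\frac12$ and $\frac32$, so the tail beyond $\omega$ is $O(\langle\omega\rangle^{\beta-1})$. By Erd\'elyi's lemma \cite[\S2.9]{Er}, the complete integral has an asymptotic expansion $c_0+O(\Lambda^{-1})$ in powers of $1/\Lambda$. The lemma also applies after differentiation in $\Lambda$.

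For the minus sign, the second part has no stationary point. It is $O(\Lambda^{\beta-1})$, and for $\omega=\infty$ it decays rapidly together with its derivative. For the plus sign, the substitution $\xi=2\Lambda+2\sqrt\Lambda\,y$ turns it into
$$2^\beta\Lambda^\kappa e^{-i\Lambda}\int_{-\infty}^{x(\omega,\Lambda)}e^{iy^2}A(y/\sqrt\Lambda)\,dy,$$
where $A$ is a fixed symbol of order $\beta-1$ with $A(0)=1$. The function $(A(y)-1)/y$ has bounded variation. So one integration by parts shows that the integral is $\Fr(x)+O(\Lambda^{-1/2})$, which proves (b). For $\omega=\infty$, stationary phase \cite[Ch.~VIII]{St} gives a differentiable expansion $\Fr(\infty)+O(\Lambda^{-1})$, which proves (c).
\end{proof}

\subsection{Sources on the center}
We parametrize the center by $s=\pm1/(4\varphi)$ with $\varphi>0$, and put
$$(K^\pm h)_m(\omega)=\int_0^\infty K^\pm(\omega,m\varphi)\,h(\varphi)\,\varphi^{-\kappa}d\varphi .$$
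For $j\gs1$ let $\Omega_j=[2\pi j,2\pi j+2\pi)$ and $x_j=x(\omega,2\pi jm)$. Define
$$W^j_m(\omega)=\begin{cases}2^\beta m^\kappa\Fr(x_j),&\omega\ls16\pi jm,\\ c_1m^\kappa,&\omega>16\pi jm.\end{cases}$$
The next lemma says that a source in $\Omega_j$ acts mainly through its odd Fourier coefficients.

\begin{lemma}\label{block}
Let $h\in L^q(\Omega_j)$. Let $Z$ be either $K^-h$ or $K^+h-\hat hW^j$, where $(\hat hW^j)_m=\hat h(m)W_m^j$. Then
$$\|Z(\infty)\|_*\lesssim j^{-\kappa}\|h\|_q,\qquad\|Z\|_\cE\lesssim j^{-\kappa}\log(2j)\,\|h\|_q .$$
\end{lemma}

\begin{proof}
Let $\|h\|_q=1$. By Lemma \ref{osc}(c),
$$Z_m(\infty)=c_0\int h\varphi^{-\kappa}d\varphi+O(m^{\kappa-1}j^{-1}).$$
The first term is a constant of size $O(j^{-\kappa})$, and the second is handled by Parseval's identity. This proves the first bound.

For $\omega>16\pi jm$, Lemma \ref{osc}(d) gives $|Z_m(\omega)-Z_m(\infty)|\lesssim j^{1-\kappa}m\omega^{\beta-2}$. This range contributes $O(j^{-2\kappa})$ to $N^2$.

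For $\omega\ls16\pi jm$, Lemma \ref{osc}(b) and (c) give
$$Z_m(\omega)-Z_m(\infty)\one_{\{\omega>m\}}=2^\beta m^\kappa D_m(\omega)+j^{-\kappa}O\big(\one_{\{\omega\ls m\}}+\omega^{\beta-1}\one_{\{\omega>m\}}\big).$$
Here $D=0$ for the minus sign. For the plus sign,
$$D_m(\omega)=\int h(\varphi)e^{-im\varphi}\big(\Fr(x)-\Fr(x_j)\big)d\varphi,\qquad x=x(\omega,m\varphi).$$
Since $\sum m^{-1-2\kappa}<\infty$, the error term contributes $O(j^{-2\kappa}\log(2j))$ to $N^2$. If $\omega\ls2\pi jm$, then $|D_m|\lesssim(jm)^{-1/2}$ by \eqref{fresnel}, so $m^\kappa D_m$ can be absorbed into the error term. It remains to show that
\begin{equation}\label{D}
\sum_m m^{-2}\int_{2\pi jm}^{16\pi jm}|D_m(\omega)|^2d\omega\lesssim\log(2j).
\end{equation}

In this range $|x-x_j|\lesssim\sqrt{m/j}$. If $m\ls j$, we therefore have
$$|D_m|\lesssim\min\big(\sqrt{m/j},\langle x_j\rangle^{-1}\big).$$
As $d\omega=2\sqrt{2\pi jm}\,dx_j$, the integral is $O(m)$. These terms contribute $O(\log(2j))$.

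If $m>j$, insert \eqref{fresnel}. By Minkowski's inequality, the remainders contribute at most $C\sum_{m>j}m^{-2}\sqrt{jm}\lesssim1$. Put $y=\omega/2m$. The step functions give $-\Fr(\infty)\,\widehat{h\one_{[y,\infty)}}(m)$ for $y\in\Omega_j$, and zero otherwise. Their contribution is at most
$$C\int_{\Omega_j}\sum_m m^{-1}\big|\widehat{h\one_{[y,\infty)}}(m)\big|^2dy\lesssim1,$$
by \eqref{fourier}. This proves \eqref{D}.
\end{proof}

\begin{lemma}\label{far}
If $h$ is supported in $[\varepsilon,2\varepsilon]$ with $0<\varepsilon\ls\pi$, then $\|K^\pm h\|_\cE\lesssim\|h\|_q$, uniformly in $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\|h\|_q=1$, so that $\|h\|_1\ls\varepsilon^{1/q'}$. We treat $K^+$. For $K^-$, omit the terms coming from $S^+$.

We first estimate the limit. Put $b(\Lambda)=\Lambda^{-\kappa}(K^+-S^+)(\infty,\Lambda)$. Then
$$m^{-\kappa}(K^+h)_m(\infty)=c_1\hat h(m)+\int b(m\varphi)h(\varphi)\,d\varphi .$$
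The first term is controlled by \eqref{fourier}. By Lemma \ref{osc}, we have $|b|+\Lambda|b'|\lesssim1$ for $\Lambda\ls1$. For $\Lambda\gs1$ we have $b=c_0\Lambda^{-\kappa}+b_1$ with $|b_1|+|b_1'|\lesssim1/\Lambda$.

Apply \eqref{carlson} to the smooth dyadic piece $n\sim M$ of the sequence $b(n\varphi)$. The resulting bound is $CM^{1/q'}$ if $M\varphi\ls1$, and
$$CM^{1/q'}\big((M\varphi)^{-\kappa}+(M\varphi)^{-1/2}\big)$$
otherwise. The sum over dyadic $M$ is $O(\varepsilon^{-1/q'})$. Restriction to odd frequencies is bounded on $L^q$, so $\|(K^+h)(\infty)\|_*\lesssim1$.

We turn to the term $N$. The range $\omega>8\pi m$ contributes $O(1)$, by Lemma \ref{osc}(d). For every $\omega\ls\infty$, Lemma \ref{osc}(a), (b) and \eqref{fresnel} give
\begin{multline*}
\varphi^{-\kappa}K^+(\omega,m\varphi)=c_1m^\kappa e^{-im\varphi}\one_{\{\omega>2m\varphi\}}+O\big(\min(m,1/\varepsilon)^\kappa\big)\\
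+O\big(m^\kappa\langle x(\omega,m\varphi)\rangle^{-1}\one_{\{m\varphi\gs1\}}\big).
\end{multline*}
On the range $\omega\ls8\pi m$ we apply this to both $(K^+h)(\omega)$ and $(K^+h)(\infty)$. By \eqref{fourier}, the main terms contribute to $N^2$ at most
$$C\int_0^{4\pi}\sum_m m^{-1}\Big(\big|\widehat{h\one_{(0,y)}}(m)\big|^2+|\hat h(m)|^2\Big)y^{-2\kappa}dy\lesssim1 .$$
The first error contributes at most
$$C\|h\|_1^2\sum_m m^{-1-2\kappa}\min(m,1/\varepsilon)^{2\kappa}\lesssim\varepsilon^{2/q'}\log(2\pi/\varepsilon)\lesssim1 .$$
For $\Lambda\gs1$ we have $\int_0^\infty\langle x(\omega,\Lambda)\rangle^{-2}\omega^{-2\kappa}d\omega\lesssim\Lambda^{1/2-2\kappa}$. Hence the second error contributes at most
$$C\|h\|_1^2\,\varepsilon^{1/2-2\kappa}\sum_{m\gs1/2\varepsilon}m^{-3/2}\lesssim\varepsilon^{1-2\kappa}\lesssim1 .$$
This proves the lemma.
\end{proof}

For $0\ls g\in L^q(\Omega_j)$, define a positive symmetric measure $G[g]$ by
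$$\int f\,dG[g]=\int_{\Omega_j}\Big(f\big(0,\tfrac1{4\varphi}\big)+f\big(0,-\tfrac1{4\varphi}\big)\Big)g(\varphi)\varphi^{-\kappa}d\varphi .$$
It is supported in $B$, its mass is $O(j^{-\kappa}\|g\|_q)$, and
\begin{equation}\label{IG}
IG[g]=K^+g+K^-g .
\end{equation}
The following observation is where we use that $m$ is odd.

\begin{lemma}\label{parity}
Let $j\gs1$, and let $(a_m)$ satisfy $\|(m^\kappa a_m)\|_*<\infty$. Then there is $0\ls g\in L^q(\Omega_j)$ with $\hat g(m)=a_m$ for all $m$ and $\|g\|_q\ls\|(m^\kappa a_m)\|_*$.
\end{lemma}

\begin{proof}
The function $g_0=\frac1\pi\operatorname{Re}\sum a_me^{im\varphi}$ has the required coefficients, and $g_0(\varphi+\pi)=-g_0(\varphi)$. Thus $|g_0|$ is $\pi$-periodic, and its odd coefficients vanish. Take $g=g_0+|g_0|$ on $\Omega_j$.
\end{proof}

\subsection{Proof of Proposition \ref{linear}}
We construct a measure $G$ satisfying \eqref{target}.

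\emph{Step 1: reduction of $F$ to sources on the center.} For $0<\theta<\pi$ put
$$f_\theta(s)=\int_{\R^2}F\big(z,s-\tfrac14|z|^2\cot\theta\big)\,dz,\qquad h_\theta^\pm(\varphi)=\tfrac14\varphi^{\kappa-2}f_\theta\big(\pm\tfrac1{4\varphi}\big).$$
For fixed $s$, the integrand is supported in a set of area $O(\sin\theta)$. By H\"older's inequality,
\begin{equation}\label{ftheta}
\|f_\theta\|_q\lesssim(\sin\theta)^{1/q'}\|F\|_q,\qquad\text{and so}\qquad\int_0^\pi\|f_\theta\|_q\frac{d\theta}{\sin\theta}\lesssim\|F\|_q .
\end{equation}
Formula \eqref{theta} and dominated convergence give
\begin{equation}\label{superpose}
(IF)_m=\lim_{\varepsilon\to0}\frac1{2\pi i}\int_\varepsilon^{\pi-\varepsilon}e^{im\theta}\big(K^+h_\theta^++K^-h_\theta^-\big)_m\frac{d\theta}{\sin\theta}.
\end{equation}

For an interval $\Omega\subset[y,2y]$, a change of variables gives
$$\|h_\theta^\pm\|_{L^q(\Omega)}\lesssim y^{\kappa-2/q'}\|f_\theta\|_{L^q(\{\pm1/4\varphi\,:\,\varphi\in\Omega\})} .$$
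We sum this over the dyadic intervals in $(0,2\pi)$, using $\kappa>2/q'$. We also sum it over the $\Omega_j$, using H\"older's inequality and the fact that $(j^{-2/q'}\log(2j))\in\ell^{q'}$. The result is
\begin{equation}\label{sums}
\sum_{n\gs0}\|h_\theta^\pm\|_{L^q(2^{-n}\pi,\,2^{1-n}\pi)}+\sum_{j\gs1}j^{-\kappa}\log(2j)\|h_\theta^\pm\|_{L^q(\Omega_j)}\lesssim\|f_\theta\|_q .
\end{equation}
Apply Lemmas \ref{block} and \ref{far} in \eqref{superpose}. By \eqref{ftheta} and \eqref{sums},
\begin{equation}\label{decomp}
IF=\sum_{j\gs1}a^jW^j+Z^0,\qquad\|Z^0\|_\cE\lesssim\|F\|_q,
\end{equation}
where
$$a^j_m=\frac1{2\pi i}\int_0^\pi e^{im\theta}\,\widehat{h_\theta^+\one_{\Omega_j}}(m)\frac{d\theta}{\sin\theta}.$$
By \eqref{fourier}, these coefficients satisfy
\begin{equation}\label{asum}
\sum_jj^{-\kappa}\log(2j)\,\|(m^\kappa a_m^j)\|_*\lesssim\|F\|_q .
\end{equation}
The series in \eqref{decomp} converges absolutely for fixed $m$ and $\omega$, since then $W_m^j(\omega)=O(j^{-1/2})$.

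\emph{Step 2: cancellation within each period.} By Lemma \ref{parity}, choose $0\ls g_j\in L^q(\Omega_j)$ with $\hat g_j(m)=-a^j_m$. By \eqref{asum}, $G_0=\sum_jG[g_j]$ is a finite positive measure. By \eqref{IG} and Lemma \ref{block}, it cancels all the terms $a^jW^j$ in \eqref{decomp}, and
\begin{equation}\label{steptwo}
\|I(F+G_0)\|_\cE\lesssim\|F\|_q .
\end{equation}

\emph{Step 3: cancellation of the remaining limit.} Fix a large integer $j_0$. Given a sequence $c$ with $\|c\|_*<\infty$, Lemma \ref{parity} provides $0\ls g\in L^q(\Omega_{j_0})$ with $(\hat gW^{j_0})(\infty)=-c$ and $\|g\|_q\lesssim\|c\|_*$. By Lemma \ref{block},
$$\|c+(IG[g])(\infty)\|_*\ls Cj_0^{-\kappa}\|c\|_*\ls\tfrac12\|c\|_*,$$
provided that $j_0$ is large enough. This choice is possible because $\kappa>0$.

The difference $\hat g(m)\big(W_m^{j_0}(\omega)-c_1m^\kappa\one_{\{\omega>m\}}\big)$ is $O(m^\kappa|\hat g(m)|)$, and it vanishes for $\omega>16\pi j_0m$. So \eqref{fourier} and Lemma \ref{block} give $\|IG[g]\|_\cE\lesssim\|c\|_*$.

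Start from $c=I(F+G_0)(\infty)$, and repeat this construction with the new limit $c+(IG[g])(\infty)$. The masses of the added measures decrease geometrically, and so do the $\cE$-norms of their images under $I$. Let $G\gs0$ be the sum of $G_0$ and all these measures. Then $I(F+G)(\infty)=0$, and by \eqref{steptwo}
$$N\big(I(F+G)\big)=\|I(F+G)\|_\cE\lesssim\|F\|_q .$$
This is \eqref{target}. \qed

\section{Global solutions (Proof of Theorem \ref{cone} and Theorem \ref{main}(2))}

\begin{proof}[Proof of Theorem \ref{cone}]
A small multiple of a bounded solution for one exponent is a solution for every larger exponent. So we may assume $\frac95<p<2$.

Put $U_0=0$ and $F_0=\varepsilon\one_B$. For $n\gs0$, let $U_{n+1}-U_n$ be the function given by Proposition \ref{linear} for $F_n$, and set $F_{n+1}=|U_{n+1}|^p-|U_n|^p$. Then $\|U_1\|_2\lesssim\varepsilon$. Since $q<2/p$, for $n\gs1$ we have
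$$\|U_{n+1}-U_n\|_2\lesssim\|F_n\|_{2/p}\lesssim\big(\|U_n\|_2+\|U_{n-1}\|_2\big)^{p-1}\|U_n-U_{n-1}\|_2 .$$
For small $\varepsilon$, the sequence $U_n$ therefore converges in $L^2$ to some $U$ supported in $B$. Moreover $\sum F_n=\varepsilon\one_B+|U|^p$ in $L^{2/p}$.

Let $\mathbf U(t,x)=t^{\beta-3}U(\delta_{1/t}x)$. Sum the inequalities \eqref{selfsim} and use $p(\beta-3)=\beta-5$. We get
\begin{equation}\label{rough}
\Box\mathbf U\gs|\mathbf U|^p+\varepsilon t^{\beta-5}\one_{\{|x|\ls t\}}\qquad\text{for }t>0 .
\end{equation}
We have $\int\mathbf U(t,x)\,dx=t^{\beta+1}\int U$. By \eqref{rough} this function of $t$ is strictly convex, so $\int U>0$.

Take $0\ls\phi\in C_0^\infty(\{|t|<1,\ |x|<1\})$ with integral $1$, and define
$$u(t,x)=\iint\mathbf U(t+2-t',y^{-1}x)\,\phi(t',y)\,dt'dy,\qquad t\gs0 .$$
This function is smooth and supported in $\{|x|\ls t+4\}$. It is bounded, because $\|\mathbf U(t)\|_2=t^{\beta-1}\|U\|_2$ and $\beta<1$. By left invariance and Jensen's inequality, \eqref{rough} gives $\Box u\gs|u|^p$. Finally, $\int\partial_tu(0,x)\,dx>0$ because $\int U>0$.
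\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The case $\G=\Hh^1$ is Theorem \ref{cone}. Otherwise $p>\frac Q{Q-2}$, so $a=\frac2{p-1}<Q-2$, and we perturb the usual stationary supersolution.

Let $f$ be smooth and comparable to $(1+|x|)^{-a-2}$. The fundamental solution of $-\Delta_\G$ is comparable to $|x|^{2-Q}$ \cite{Fo}. Convolution with it gives a smooth $w$ with $-\Delta_\G w=f$ and $0<w\lesssim(1+|x|)^{-a}$. Since $ap=a+2$, we have $w^p\lesssim f$.

Choose $\phi\in C_0^\infty(\R\times\G)$ with $\int\partial_t\phi(0,x)\,dx>0$, so small that $|\Box\phi|\ls f/2$. Then $u=\varepsilon(w+\phi)$ satisfies $\Box u\gs\varepsilon f/2\gs|u|^p$ for small $\varepsilon>0$, and has the required initial velocity.
\end{proof}

\end{document}
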